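\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheoremstyle{theorem}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
     {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{theorem}

\newcommand{\arrow}{\mathbb{A}}
\newcommand{\csf}{{}^\omega{2}}
\newcommand{\C}{\mathfrak{c}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\pair}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{exs}[thm]{Examples}

\title{Cantor Sets in Countable Dense Homogeneous Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be crowded separable Hausdorff spaces whose product has fewer than $\C$ types of countable dense subsets. We show that every non-empty open subset of either factor contains a Cantor set provided that (a) one factor contains a Cantor set, or (b) both factors are compact and of $\pi$-weight less than $\p$. We also show that the countable power of the double arrow space over a dense set $S\subset(0,1)$ is countable dense homogeneous exactly when $S$ is a $\lambda'$-set. This gives, in ZFC, a non-metrizable compact space whose countable power is countable dense homogeneous.
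\end{abstract}

\maketitle

\section{Introduction}

Throughout, space means Hausdorff space. Two countable dense subsets of a space are of the same \emph{type} if an autohomeomorphism carries one onto the other. A separable space with only one type is called \emph{countable dense homogeneous} (\emph{CDH}). A space of cardinality at most $\C$ has at most $\C$ types.

Hern\'andez-Guti\'errez \cite[Theorem 2.3]{hg-arrow} proved that if $X$ and $Y$ are crowded spaces of countable $\pi$-weight and $X\times Y$ is CDH, then either both factors contain a Cantor set or neither does. He deduced that $\arrow\times\csf$ and ${}^\omega\arrow$ are not CDH, where $\arrow$ is the double arrow space. Dobrowolski, Krupski and Marciszewski \cite[Theorem 4.5]{dkm}, working with Tychonoff spaces, later removed the hypothesis on the $\pi$-weight.

These theorems give no information when neither factor contains a Cantor set. That alternative does occur, since there are crowded $\lambda$-sets with CDH squares \cite[Theorem 4.8]{hhm}. Moreover, under CH there is a crowded, first-countable, compact CDH space with no Cantor sets \cite{hg-cantor}. So one would like to know whether the alternative can occur for compact factors.

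Our main result, Theorem \ref{main}, strengthens the theorems above in two ways. First, it excludes the second alternative for compact factors of countable $\pi$-weight, and even of $\pi$-weight less than $\p$. Second, it only assumes that $X\times Y$ has fewer than $\C$ types, which is the best possible bound. If $\C<2^\p$, for example under CH or MA, it follows that both factors contain Cantor sets in \emph{every} CDH product of two crowded compact spaces (Corollary \ref{allcompact}). We have not been able to decide this last statement in ZFC. For other conditions that force $\C$ types, in metrizable spaces, see \cite{kmz} and \cite{medvedev}.

In the last section we determine which double arrow spaces over dense subsets of $(0,1)$ have a CDH countable power. The answer shows that the compact factors in Theorem \ref{main} need not be metrizable.

We fix some terminology; see \cite{eng} for the rest. \emph{Crowded} means non-empty and without isolated points, and a \emph{Cantor set} is a copy of $\csf$. An \emph{open box} in $X\times Y$ is a product of two non-empty open sets, and $\pi_X,\pi_Y$ are the projections. A compact metrizable space without Cantor sets is scattered. A compact space is non-scattered if and only if it maps onto $[0,1]$. In that case it has a countable crowded subset, because a minimal closed set that maps onto $[0,1]$ is separable and crowded. The pseudointersection number $\p$ is regular and $\omega_1\leq\p\leq\mathfrak b$, see \cite{vd}. Bell's theorem \cite{bell} says that Martin's axiom holds for $\sigma$-centered posets and fewer than $\p$ dense sets. Consequently, fewer than $\p$ dense open subsets of a separable compact space have dense intersection.

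\section{Products with a Cantor set in one factor}

This section deals with the case in which one factor is known to contain a Cantor set. To count types we need a large supply of countable spaces. For $K=\csf$, part (b) below is due to Mazurkiewicz and Sierpi\'nski \cite{ms}; we adapt the usual coding by derivatives (see also \cite{bms}).

\begin{lemma}\label{many}
Let $K$ be a compact non-scattered space.
\begin{itemize}
\item[(a)] $K$ has a countably infinite discrete subset whose set of accumulation points is not scattered.
\item[(b)] $K$ has $\C$ pairwise non-homeomorphic countably infinite subspaces.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\rho:K\to[0,1]$ be a continuous surjection. Choose a non-degenerate closed interval $J_k$ inside the $k$-th gap of the ternary Cantor set, and let $K_k=\rho^{-1}[J_k]$. These sets are compact, non-scattered and have pairwise disjoint neighborhoods. If $t_k\in K_k$ for all $k$, then $\rho$ maps the set of accumulation points of $\{t_k:k<\omega\}$ onto the ternary set. This proves (a).

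Write $T^{(n)}$ for the $n$-th Cantor--Bendixson derivative of $T$. By induction on $n<\omega$, every compact non-scattered $K$ has a countable subspace whose $n$-th derivative is a singleton. Indeed, given countable $S_k\subset K_k$ with $S_k^{(n)}=\{t_k\}$, adding one accumulation point of $\{t_k:k<\omega\}$ to $\bigcup_kS_k$ gives the case $n+1$. If we add instead a countable crowded set $P_n$ of such accumulation points, we get a space $T_n$ such that $T_n^{(n+1)}=P_n$ and $P_n$ lies in the closure of $T_n^{(n)}\setminus P_n$.

Now construct $T_n$ inside $K_n$ for each $n$. For non-empty $I\subset\omega$, the space $T=\bigcup_{n\in I}T_n$ is a topological sum, and its largest crowded subset is $P=\bigcup_{n\in I}P_n$. We have $n\in I$ if and only if some point of $P$ is in the closure of $T^{(n)}\setminus P$ but not in the closure of $T^{(n+1)}\setminus P$. So $T$ determines $I$.
\end{proof}

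Let $A=\{a_i:i<\omega\}$ and $B=\{b_j:j<\omega\}$ be dense subsets of crowded spaces $X$ and $Y$, enumerated without repetitions. We will make repeated use of the set
$$
\Delta(A,B)=\{\pair{a_i,b_j}:i\leq j<\omega\}.
$$
It is dense in $X\times Y$, because each non-empty open subset of $Y$ contains infinitely many $b_j$. Also, $\pi_Y$ is finite-to-one on it.

\begin{propo}\label{onefactor}
Let $X$ and $Y$ be crowded and separable. If $X$ contains a Cantor set and some non-empty open $V\subset Y$ contains none, then $Z=X\times Y$ has at least $\C$ types of countable dense subsets.
\end{propo}
\begin{proof}
For $D\subset Z$, let $\Gamma(D)$ be the union of all subsets of $D$ whose closure in $Z$ is a Cantor set. By passing to clopen pieces of Cantor sets we see that
\begin{equation}\label{local}
\Gamma(D\cap G)=\Gamma(D)\cap G\quad\text{for every open }G\subset Z.
\end{equation}
Let $\Omega(D)$ be the result of removing from $\cl{\Gamma(D)}$ the closure of its interior. Let $\Lambda(D)$ be the set of points of $D\cap\Omega(D)$ that have no compact metrizable neighborhood in $\Omega(D)$. Every autohomeomorphism $h$ of $Z$ maps $\Lambda(D)$ onto $\Lambda(h[D])$. So it suffices to realize $\C$ non-homeomorphic spaces as $\Lambda(D)$ with $D$ countable and dense.

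Inside a Cantor set of $X$ choose a nowhere dense copy $C$ of $\csf\times(\omega+1)$, and let $C_n$ correspond to $\csf\times\{n\}$ for $n\leq\omega$. Take countable dense sets $A\subset X\setminus C$ and $B\subset Y$, and let $\Delta=\Delta(A,B)$.

The argument of \cite[Theorem 2.3]{hg-arrow} shows that $\Gamma(\Delta)$ misses $X\times V$. Indeed, otherwise $\Delta\cap K$ is dense in some Cantor set $K\subset X\times V$. The compact metrizable set $\pi_Y[K]\subset V$ has an isolated point $y$. Then $K\cap(X\times\{y\})$ is a non-empty open subset of $K$ with a finite dense subset, which is absurd.

Let $O=\inte\cl{\Gamma(\Delta)}$, and obtain $E$ from $\Delta$ by deleting the points in the boundary of $\cl{\Gamma(\Delta)}$. Then $E$ is dense, $\cl O$ misses $X\times V$, and $\cl{\Gamma(E)}=\cl O$ by \eqref{local}.

Enumerate $B\cap V$ without repetitions as $\{y_n:n<\omega\}$. Let $N=\bigcup_{n<\omega}(C_n\times\{y_n\})$ and let $Q$ be a countable dense subset of $N$. The set $\cl N=N\cup(C_\omega\times\cl V)$ is nowhere dense and misses $E$, and each $C_n\times\{y_n\}$ is open in it. Given a countable $T\subset C_\omega\times V$, put $D_T=E\cup Q\cup T$. Since $D_T$ and $E$ agree outside $\cl N$, \eqref{local} gives $\cl{\Gamma(D_T)}=\cl O\cup\cl N$. Therefore
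$$
\Omega(D_T)=\cl N\setminus\cl O\quad\text{and}\quad D_T\cap\Omega(D_T)=Q\cup T.
$$

Each point of $Q$ has a neighborhood in $\Omega(D_T)$ that is a Cantor set. Suppose that $\pair{c,y}\in T$ has a compact metrizable neighborhood $M$ in $\Omega(D_T)$. Then $M$ contains $\{c\}\times V'$ for some non-empty open $V'\subset V$. This crowded set is open in the compact metrizable space $M\cap(\{c\}\times Y)$, so it contains a Cantor set, contrary to the choice of $V$. Hence $\Lambda(D_T)=T$, and Lemma \ref{many} completes the proof.
\end{proof}

\section{Products of compact spaces}

We now turn to compact factors, where a Cantor set has to be produced from the homeomorphisms alone. Our source of Cantor sets is the next lemma.

\begin{lemma}\label{cantor}
Let $W$ be compact and let $\Xi$ be a directed set with $|\Xi|<\p$. Let $\{\G_\xi:\xi\in\Xi\}$ be an increasing family of sets of continuous functions $W\to[0,1]$ whose union separates points. Put $\rho_\xi(s,s')=\sup\{|\varphi(s)-\varphi(s')|:\varphi\in\G_\xi\}$. Assume that $S\subset W$ is countable and non-empty, and that for all $s\in S$, $\xi\in\Xi$ and $\varepsilon>0$ there is $s'\in S\setminus\{s\}$ with $\rho_\xi(s,s')<\varepsilon$. Then $W$ contains a Cantor set.
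\end{lemma}
\begin{proof}
The functions in $\bigcup_\xi\G_\xi$ embed $W$ as a closed subset of a cube. For $s\in S$, the sets $\{s'\in S\setminus\{s\}:\rho_\xi(s,s')<2^{-n}\}$ form a filter base of size less than $\p$ with empty intersection. So there are $s^k\in S\setminus\{s\}$, $k<\omega$, with $\lim_k\rho_\xi(s,s^k)=0$ for all $\xi$. In particular $s^k\to s$. As $\p\leq\mathfrak b$, there is $r:S\times\omega\to\omega$ such that, for each $\xi$, all but finitely many pairs $\pair{s,n}$ satisfy $\rho_\xi(s,s^k)<2^{-n}$ for every $k\geq r(s,n)$.

Recursively choose $s_\sigma\in S$ and open sets $G_\sigma\ni s_\sigma$, for $\sigma\in{}^{<\omega}2$, so that $s_{\sigma0}=s_\sigma$, $s_{\sigma1}=(s_\sigma)^k$ for some $k\geq r(s_\sigma,|\sigma|)$, and $\cl{G_{\sigma0}},\cl{G_{\sigma1}}$ are disjoint subsets of $G_\sigma$. Define continuous maps $e_n:\csf\to W$ by $e_n(x)=s_{x\restriction n}$. For every $\varphi\in\bigcup_\xi\G_\xi$, the sequence $\varphi\circ e_n$ converges uniformly. Thus $e_n$ converges pointwise to a continuous $e:\csf\to W$. Since $e(x)\in\cl{G_{x\restriction n}}$ for all $n$, the map $e$ is one-to-one.
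\end{proof}

Take for the $\G_\xi$ the finite subsets of a separating family, and for $S$ a countable crowded set. We recover the known fact that a non-scattered compact space of weight less than $\p$ contains a Cantor set.

\begin{coro}\label{constant}
Let $k$ be a continuous map from a compact connected space $L$ to a space without Cantor sets. Assume that there is a family of fewer than $\p$ continuous functions $L\to[0,1]$ such that $k(u)=k(u')$ whenever each of them takes the same value at $u$ and $u'$. Then $k$ is constant.
\end{coro}
\begin{proof}
The map $k$ factors continuously through a compact space of weight less than $\p$, so $k[L]$ has weight less than $\p$. Hence $k[L]$ is scattered and, being connected, is a point.
\end{proof}

Until Theorem \ref{main} we fix crowded separable compact spaces $X$ and $Y$ of $\pi$-weight less than $\p$, countable dense sets $A\subset X$ and $B\subset Y$, and an autohomeomorphism $h$ of $Z=X\times Y$. We write
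$$
h(z)=\pair{g(z),f(z)}.
$$
Call $f$ \emph{rectangular} on $U\times V$ if, for all $x,x',x''\in U$ and $y,y',y''\in V$,
\begin{align}
f(x,y)=f(x',y')&\ \Longrightarrow\ f(x,y'')=f(x',y''),\tag{R1}\\
f(x,y)=f(x',y')&\ \Longrightarrow\ f(x'',y)=f(x'',y').\tag{R2}
\end{align}
This is a form of McKenzie's strong term condition from universal algebra, see \cite{hm}. We will show that the absence of Cantor sets forces $f$ to be rectangular on large sets. Compare with the local description of the autohomeomorphisms of ${}^n\arrow$ in \cite[Theorem 2.7]{bm}.

We start with a standard closing-off. Choose a family $\F$ of fewer than $\p$ continuous functions $Z\to[0,1]$ with two properties. First, for each member of some $\pi$-base of $Z$, $\F$ contains a non-zero function that vanishes outside that member. Second, $\F$ is closed under composition with $h$, with $h^{-1}$, and with the maps $\pair{x,y}\mapsto\pair{x,b}$ and $\pair{x,y}\mapsto\pair{a,y}$, where $a\in A$ and $b\in B$.

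Write $z\equiv z'$ if $\varphi(z)=\varphi(z')$ for all $\varphi\in\F$. For $x,x'\in X$, write $x\equiv x'$ if $\pair{x,y}\equiv\pair{x',y}$ for all $y\in Y$, or equivalently for all $y\in B$. Define $\equiv$ on $Y$ in the same way. The choice of $\F$ gives:
\begin{itemize}
\item[(E1)] $\pair{x,y}\equiv\pair{x',y'}$ if and only if $x\equiv x'$ and $y\equiv y'$;
\item[(E2)] $z\equiv z'$ if and only if $h(z)\equiv h(z')$;
\item[(E3)] every non-empty open subset of $X$ or of $Y$ contains an equivalence class.
\end{itemize}

\begin{lemma}\label{classes}
Both $f$ and $g$ are rectangular on each equivalence class of $Z$.
\end{lemma}
\begin{proof}
Let $u$ be any of the four coordinate functions of $h$ and $h^{-1}$.
\begin{quote}
$(\ast)$ If $z\equiv z'$ and $u(z)=u(z')$, there are nets $z_N\to z$ and $z'_N\to z'$ such that $z_N\equiv z'_N$, and $u(p_N)\to u(z)$ for every choice of points $p_N\equiv z_N$.
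\end{quote}
The four cases are alike, so let $u=f$. For each neighborhood $N$ of $f(z)$, use (E3) to pick $w_N\in Y$ whose class lies in $N$. Put $z_N=h^{-1}(g(z),w_N)$ and $z'_N=h^{-1}(g(z'),w_N)$. By (E1) and (E2), $z_N\equiv z'_N$, and $f(p)\in N$ whenever $p\equiv z_N$. This proves $(\ast)$.

Writing $z_N=\pair{x_N,y_N}$ and $z'_N=\pair{x'_N,y'_N}$ and taking $p_N=\pair{x_N,y'_N}$, we obtain:
\begin{quote}
$(\star)$ If $\pair{x,y}\equiv\pair{x',y'}$ and $u(x,y)=u(x',y')$, then $u(x,y')=u(x,y)$.
\end{quote}

Define a continuous map $m:X\times X\times Y\to X$ by
$$
m(x,x',y)=\pi_X\big(h^{-1}(g(x',y),f(x,y))\big).
$$
If $x\equiv x'$, we may apply $(\star)$ to $u=\pi_Y\circ h^{-1}$ and the points $h(x',y)$, $h(x,y)$. Together with (E1) and (E2), this shows that
\begin{equation}\label{mix}
x\equiv x'\ \Longrightarrow\ m(x,x',y)\equiv x\ \text{ and }\ h(m(x,x',y),y)=\pair{g(x',y),f(x,y)}.
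\end{equation}

To prove (R1), let $z=\pair{x,y}\equiv z'=\pair{x',y'}$, $f(z)=f(z')=w$ and $y''\equiv y$. Put $\tilde x=m(x,x',y'')$. Apply $(\ast)$ with $u=f$ and $p_N=\pair{m(x_N,x'_N,y''),y_N}$, which is equivalent to $z_N$ by \eqref{mix}. We get $f(\tilde x,y)=w$. Let $v=g(x',y'')$, so that also $g(\tilde x,y'')=v$ by \eqref{mix}, and let $\pair{x^*,y^*}=h^{-1}(v,w)$. Thus
$$
f(\tilde x,y)=f(x',y')=f(x^*,y^*)=w,\qquad g(\tilde x,y'')=g(x',y'')=g(x^*,y^*)=v.
$$
All the points involved are equivalent to $z$. Four applications of $(\star)$ give $h(\tilde x,y^*)=\pair{v,w}=h(x',y^*)$. Hence $\tilde x=x'$, and \eqref{mix} yields $f(x',y'')=f(x,y'')$.

We only used that $h$ is a homeomorphism between two products satisfying (E1)--(E3). So the remaining assertions follow by interchanging the factors of the domain or of the range.
\end{proof}

The next two propositions pass from equivalence classes to larger sets. Recall that the components of $Z$ are the products of components of $X$ and $Y$.

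\begin{propo}\label{connected}
If neither $X$ nor $Y$ contains a Cantor set, then $f$ is rectangular on every component $X_0\times Y_0$ of $Z$.
\end{propo}
\begin{proof}
Let $x\equiv x'$ and define $k:Y\to X$ by $k(y)=m(x,x',y)$. By \eqref{mix}, $k(y)\equiv x$, $f(k(y),y)=f(x,y)$ and $g(k(y),y)=g(x',y)$. If $y'\equiv y$, Lemma \ref{classes} gives
$$
h(k(y),y')=\pair{g(x',y'),f(x,y')}=h(k(y'),y'),
$$
so $k(y)=k(y')$. By Corollary \ref{constant}, $k$ is constant on $Y_0$. By \eqref{mix} again, $f(x,y)=f(x',y)$ if and only if $k(y)=x'$. We have proved:
\begin{quote}
$(\ast)$ If $x\equiv x'$ and $f(x,y)=f(x',y)$ for some $y\in Y_0$, then the same equality holds for all $y\in Y_0$.
\end{quote}

Let $X_1\times Y_1$ be the component $h[X_0\times Y_0]$. Fix $w\in Y_1$ and $y''\in Y_0$, and define $\ell:X_1\to Y$ by $\ell(v)=f(\pi_X(h^{-1}(v,w)),y'')$. Suppose that $v\equiv v'$ in $X_1$. The points $\pair{x,y}=h^{-1}(v,w)$ and $\pair{x',y'}=h^{-1}(v',w)$ are equivalent and have the same image under $f$. So $f(x,y)=f(x',y)$ by Lemma \ref{classes}, and $\ell(v)=\ell(v')$ by $(\ast)$. By Corollary \ref{constant}, $\ell$ is constant. As $w$ and $y''$ were arbitrary, this is (R1). The proof of (R2) is symmetric.
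\end{proof}

\begin{propo}\label{zerodim}
If $Y$ is $0$-dimensional and contains no Cantor set, then every non-empty open $O\subset Z$ contains an open box on which $f$ is rectangular.
\end{propo}
\begin{proof}
It is enough to find an open box on which (R1) holds, since the symmetric argument then gives a smaller one on which (R2) holds. So assume that (R1) fails on every open box in $O$. We will find a Cantor set in $Y$.

Let $\Sigma$ be the compact space of all $\sigma=\pair{x,y,x',y',y''}\in Z\times Z\times Y$ with $f(x,y)=f(x',y')$. Put $\alpha(\sigma)=f(x,y'')$ and $\beta(\sigma)=f(x',y'')$. Let $P=X\times Y\times X$. The map
$$
\sigma\mapsto\pair{f(x,y''),\pair{g(x,y''),y,g(x',y')}}
$$
is a homeomorphism of $\Sigma$ onto $Y\times P$, and we identify these two spaces. Then $\alpha$ is the projection onto $Y$. Interchanging $\pair{x,y}$ and $\pair{x',y'}$ is an autohomeomorphism of $\Sigma$ that turns $\alpha$ into $\beta$, so $\beta$ is an open map.

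Let $\Xi=[\F]^{<\omega}\times\omega$, directed coordinatewise. For $\xi=\pair{F,n}$, let $\Sigma_\xi$ be the open set of all $\sigma$ such that each $\varphi\in F$ has oscillation less than $2^{-n}$ on $\{x,x'\}\times\{y,y',y''\}$. Let $\G_\xi$ be the set of continuous $\chi:Y\to\{0,1\}$ such that $\chi\circ\alpha=\chi\circ\beta$ on $\Sigma_\xi$. These sets increase with $\xi$. By Lemma \ref{classes}, $\alpha=\beta$ on $\bigcap_\xi\cl{\Sigma_\xi}$. So, for any continuous $\chi:Y\to\{0,1\}$, the compact set where $\chi\circ\alpha\neq\chi\circ\beta$ misses some $\Sigma_\xi$. Hence $\bigcup_\xi\G_\xi$ separates the points of $Y$.

Consider the open sets $G=f[O]$ and
$$
\Sigma'_\xi=\{\sigma\in\Sigma_\xi:\alpha(\sigma)\neq\beta(\sigma)\text{ and }\beta(\sigma)\in G\}.
$$
Then $\alpha[\Sigma'_\xi]$ meets every non-empty open $G'\subset G$. To see this, take an open box in $O\cap f^{-1}[G']$ on which each $\varphi\in F$ has oscillation less than $2^{-n}$, and let $\sigma$ witness the failure of (R1) there.

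Fix $j:\omega\to\omega$ that takes every value infinitely often and satisfies $j(k)\leq k$. On the separable compact space $\Pi=Y\times{}^\omega P$, with points $\pair{w,t_0,t_1,\ldots}$, define maps $w_k:\Pi\to Y$ by
$$
w_0=w,\qquad w_{k+1}=\beta(w_{j(k)},t_k).
$$
By induction, $w_k$ is continuous, is open, and depends only on $w,t_0,\ldots,t_{k-1}$. For $i<\omega$ and $\xi\in\Xi$, let $H(i,\xi)$ be the open set of points of $\Pi$ at which either $w_i\notin\cl G$, or $\pair{w_i,t_k}\in\Sigma'_\xi$ for some $k$ with $j(k)=i$.

This set is dense. Indeed, let $N$ be a non-empty basic open subset of $\Pi$. We may assume that the open set $w_i[N]$ lies in $\cl G$. Then $w_i\in\alpha[\Sigma'_\xi]$ at some point of $N$. Choose $k$ such that $j(k)=i$ and $N$ does not restrict $t_k$. Changing $t_k$ does not affect $w_i$, and a suitable change gives a point of $N\cap H(i,\xi)$.

By Bell's theorem, some point with $w_0\in G$ belongs to all the sets $H(i,\xi)$. Evaluate the maps $w_k$ at this point and let $S=G\cap\{w_k:k<\omega\}$. Given $w_i\in S$ and $\xi\in\Xi$, there is $k$ with $j(k)=i$ and $\pair{w_i,t_k}\in\Sigma'_\xi$. Then $w_{k+1}\in S\setminus\{w_i\}$, and no function in $\G_\xi$ separates $w_i$ from $w_{k+1}$. By Lemma \ref{cantor}, $Y$ contains a Cantor set.
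\end{proof}

On the other hand, a rectangular map cannot turn $A\times B$ into $\Delta(A,B)$, even locally.

\begin{lemma}\label{triangle}
Assume that $f$ is rectangular on an open box $U\times V$, and let $D=(A\times B)\cap(U\times V)$. Then $h[D]\neq\Delta(A,B)\cap h[U\times V]$.
\end{lemma}
\begin{proof}
Suppose that equality holds. Then $f$ maps $D$ into $B$ and is finite-to-one on $D$. Fix $\pair{a,b}\in D$, let $w=f(a,b)$, and let $F$ be the finite set $D\cap f^{-1}(w)$. As $X$ is crowded, $h^{-1}(a_i,w)\in U\times V$ for infinitely many $i$. We reach a contradiction by showing that every such point $z=h^{-1}(a_i,w)$ lies in $\pi_X[F]\times\pi_Y[F]$.

Let $N\subset U\times V$ be a neighborhood of $z$. By continuity, $h^{-1}(a_i,f(a,b'))\in N$ for infinitely many $b'\in B\cap V$. Choose one such that $f(a,b')=b_j$ with $j\geq i$. Since $\pair{a_i,b_j}\in\Delta(A,B)$, the point $\pair{a'',b''}=h^{-1}(a_i,b_j)$ is in $D\cap N$. From $f(a'',b'')=f(a,b')$ and (R1) we get $f(a'',b)=w$, so $a''\in\pi_X[F]$. Thus every neighborhood of $z$ meets the closed set $\pi_X[F]\times Y$, and $z$ belongs to this set. Varying $a$ instead of $b$ and using (R2), we get $z\in X\times\pi_Y[F]$.
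\end{proof}

We can now prove the main theorem. The device used in Case 2, placing a countable space on the boundary between two kinds of dense sets, comes from \cite[Theorem 3.3]{hg-arrow}.

\begin{thm}\label{main}
Let $X$ and $Y$ be crowded separable spaces such that $X\times Y$ has fewer than $\C$ types of countable dense subsets. Assume that
\begin{itemize}
\item[(a)] $X$ or $Y$ contains a Cantor set, or
\item[(b)] $X$ and $Y$ are compact and have $\pi$-weight less than $\p$.
\end{itemize}
Then every non-empty open subset of $X$ and every non-empty open subset of $Y$ contains a Cantor set.
\end{thm}
\begin{proof}
Under (a), apply Proposition \ref{onefactor} once in each direction. So assume that (b) holds and (a) fails. We will exhibit $\C$ types in $Z=X\times Y$. Fix countable dense sets $A\subset X$ and $B\subset Y$, and let $\Delta=\Delta(A,B)$.

\vskip6pt
\noindent Case 1: All components of $Z$ are nowhere dense, and some component $C$ has more than one point.
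\vskip6pt

Consider the countable poset of finite subsets of $(A\times B)\setminus C$ that meet each component in at most one point, ordered by reverse inclusion. The conditions that meet a given non-empty open set form a dense set. Since $Z$ has $\pi$-weight less than $\p$, Bell's theorem gives a countable dense set $E$ that misses $C$ and meets each component at most once. If $T\subset C$ is countably infinite, then $C$ is the only component that meets $E\cup T$ in an infinite set. So the type of $E\cup T$ determines $T$ up to homeomorphism, and Lemma \ref{many}(b) gives $\C$ types.

\vskip6pt
\noindent Case 2: Some component has non-empty interior, or all components are points.
\vskip6pt

In the first situation let $Z_0$ be the union of the interiors of the components. In the second, $Z$ is $0$-dimensional and we let $Z_0=Z$. The set $Z_0$ is non-empty, open and invariant under autohomeomorphisms. Propositions \ref{connected} and \ref{zerodim} and Lemma \ref{triangle} give:
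\begin{quote}
$(\ast)$ If $h$ is an autohomeomorphism of $Z$ and $O\subset Z_0$ is non-empty and open, then $h[(A\times B)\cap O]\neq\Delta\cap h[O]$.
\end{quote}

Take an open box with $\cl U\times\cl V\subset Z_0$. By Lemma \ref{many}(a), there is an infinite discrete set $\{x_n:n<\omega\}\subset\cl U$ whose set $K$ of accumulation points is not scattered. Take also an infinite discrete set $\{y_n:n<\omega\}\subset\cl V$ and an accumulation point $y$ of it. By regularity, there are pairwise disjoint open sets $U_n\ni x_n$ and pairwise disjoint open sets $V_n\ni y_n$. Let
$$
O_0=\bigcup\{U_n\times V_k:n<k<\omega\},\qquad O_1=Z\setminus\cl{O_0},\qquad R=Z_0\cap\cl{O_0}\cap\cl{O_1}.
$$
The set $R$ misses $O_0\cup O_1$. Since $U_n\times V_k\subset O_1$ for $n>k$, we have $K\times\{y\}\subset R$. For countable $T\subset K\times\{y\}$, consider the countable dense set
$$
D_T=((A\times B)\cap O_0)\cup(\Delta\cap O_1)\cup T.
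$$

Suppose that an autohomeomorphism $h$ maps $D_T$ onto $D_{T'}$. By $(\ast)$, the open set $Z_0\cap O_0\cap h^{-1}[O_1]$ is empty. So $h$ maps $Z_0\cap\cl{O_0}$ into itself, and the same holds for $h^{-1}$. It follows that $h$ preserves $Z_0\cap\cl{O_0}$ and $Z_0\cap O_1$, and hence $R$. Therefore $h[T]=T'$. Again Lemma \ref{many}(b) gives $\C$ types.
\end{proof}

The hypothesis of the next corollary follows from MA, and also from $2^\omega<2^{\omega_1}$.

\begin{coro}\label{allcompact}
Assume that $\C<2^\p$. If $X$ and $Y$ are crowded compact spaces and $X\times Y$ is CDH, then every non-empty open subset of either factor contains a Cantor set.
\end{coro}
\begin{proof}
A CDH space has cardinality at most $\C$ \cite{avm}, and is a topological sum of homogeneous spaces \cite[Theorem 2.5]{fz}. By the \v Cech--Posp\'\i\v sil theorem \cite[3.12.11]{eng}, a non-empty compact space whose points all have character at least $\p$ has at least $2^\p$ points. Applying this to each summand, we see that all points of $X\times Y$ have character less than $\p$. Local bases at the points of a countable dense set then form a $\pi$-base of size less than $\p$, so Theorem \ref{main}(b) applies.
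\end{proof}

\begin{coro}\label{powers}
Let $X$ be a crowded separable space in which some non-empty open set contains no Cantor set. Then ${}^\omega X$ has at least $\C$ types of countable dense subsets. If $X$ is also compact and of $\pi$-weight less than $\p$, the same is true of ${}^nX$ for $2\leq n<\omega$.
\end{coro}
\begin{proof}
Apply Theorem \ref{main} to $X\times{}^\omega X$, whose second factor contains a Cantor set, and to $X\times{}^{n-1}X$.
\end{proof}

\begin{exs}
$(a)$ The spaces $\arrow\times\csf$ and ${}^n\arrow$, for $2\leq n\leq\omega$, were shown not to be CDH in \cite{hg-arrow}, and so was the countable power of the Sorgenfrey line. Each of them has exactly $\C$ types. In particular, ``fewer than $\C$'' cannot be replaced by ``at most $\C$'' in either part of Theorem \ref{main}.

\vskip6pt\noindent
$(b)$ Compactness cannot be omitted from Theorem \ref{main}(b), because the $\lambda$-sets of \cite[Theorem 4.8]{hhm} have CDH squares and contain no Cantor sets.

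\vskip6pt\noindent
$(c)$ Let $X$ be the first-countable compact CDH space without Cantor sets constructed from CH in \cite{hg-cantor}. Its product with a point shows that both factors must be crowded in Theorem \ref{main}(b). All the powers ${}^nX$ with $2\leq n\leq\omega$ have exactly $\C$ types.
\end{exs}

\section{Powers of double arrow spaces}

For a dense set $S\subset(0,1)$, give
$$
\arrow(S)=([0,1]\times\{0\})\cup(S\times\{1\})
$$
the topology of the lexicographic order. This space is compact, crowded, separable, first-countable and $0$-dimensional. It is metrizable only when $S$ is countable, and $\arrow((0,1))$ is the double arrow space. Let $\pi:\arrow(S)\to[0,1]$ be the projection, and write $s^-=\pair{s,0}$ and $s^+=\pair{s,1}$ for $s\in S$. The sets $L_s=\{y:y\leq s^-\}$, $s\in S$, generate the algebra of clopen sets.

Recall that $S$ is a \emph{$\lambda'$-set} if, for every countable $Q\subset[0,1]$, some $F_\sigma$ subset of $[0,1]$ contains $S\setminus Q$ and misses $Q$. Hern\'andez-Guti\'errez, Hru\v s\'ak and van Mill \cite{hhm} showed that double arrow spaces over suitably invariant $\lambda'$-sets are CDH, and the idea of using these sets is theirs. Medini \cite[Corollary 9.5]{medini} showed that the complement of a $\lambda'$-set in $\csf$ has a CDH countable power. We will see that this smallness condition is exactly what decides the matter for ${}^\omega\arrow(S)$.

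Say that a set $U$ \emph{splits} a set $N$ if $N$ meets both $U$ and its complement. The following is a version, without a metric, of the classical back-and-forth argument for strongly locally homogeneous spaces (see \cite[Theorem 5.2]{acm}).

\begin{lemma}\label{null}
Let $Z$ be compact, crowded, separable, first-countable, $0$-dimensional and homogeneous. Assume that for every countable $G\subset Z$ there are neighborhoods $N(z)$ of the points $z\in G$ such that each clopen set splits $N(z)$ for only finitely many $z$. Then $Z$ is CDH.
\end{lemma}
\begin{proof}
Fix a decreasing clopen base $\{B_n(z):n<\omega\}$ at each $z\in Z$. If $z'\in B_n(z)$, some autohomeomorphism takes $z$ to $z'$ and is the identity outside $B_n(z)$: by homogeneity, we can interchange small clopen neighborhoods of $z$ and $z'$. Let $D$ and $E$ be countable dense sets. Closing off, we find a countable group $\mathcal H$ of autohomeomorphisms and a countable $\mathcal H$-invariant set $G\supset D\cup E$ such that these maps can be taken in $\mathcal H$ whenever $z,z'\in G$. Choose the sets $N(z)$ for this $G$, and let $N_n(z)=N(z)\cap B_n(z)$. Then:
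\begin{quote}
$(\ast)$ For each clopen $U$ and all large $n$, $U$ splits none of the sets $N_n(z)$, $z\in G$.
\end{quote}

We construct $h_n\in\mathcal H$ and finite sets $F_n\subset D$ with $h_n[F_n]\subset E$, starting from the identity and the empty set. For even $n$, let $d$ be the first point of $D\setminus F_n$ in a fixed enumeration, and let $z=h_n(d)$. Choose $k$ such that
$$
B_k(z)\subset\big(N_n(z)\cap h_n[N_n(d)]\big)\setminus h_n[F_n].
$$
Take $\gamma\in\mathcal H$ that is the identity outside $B_k(z)$ and maps $z$ into $E$. Put $h_{n+1}=\gamma\circ h_n$ and $F_{n+1}=F_n\cup\{d\}$. For odd $n$, do the same for $h_n^{-1}$ and the first point of $E\setminus h_n[F_n]$.

In both cases, $h_{n+1}$ agrees with $h_n$ outside a clopen set $P_n$ disjoint from $F_n$, and each of $P_n$ and $h_n[P_n]$ lies in a set $N_n(z)$ with $z\in G$. If $U$ does not split $P_n$, then $h_{n+1}[U]=h_n[U]$. If $U$ does not split $h_n[P_n]$, then $h_{n+1}^{-1}[U]=h_n^{-1}[U]$. By $(\ast)$, the sequences $h_n[U]$ and $h_n^{-1}[U]$ are eventually constant for every clopen $U$. Their eventual values define mutually inverse automorphisms of the algebra of clopen sets. By Stone duality, $h_n$ converges pointwise to an autohomeomorphism $h$, and $h[D]=E$ by construction.
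\end{proof}

\begin{thm}\label{arrows}
The following are equivalent for a dense set $S\subset(0,1)$.
\begin{itemize}
\item[(a)] ${}^\omega\arrow(S)$ is CDH.
\item[(b)] $X\times\arrow(S)$ is CDH for some crowded space $X$ of countable $\pi$-weight.
\item[(c)] $S$ is a $\lambda'$-set.
\end{itemize}
\end{thm}
\begin{proof}
Write $Y=\arrow(S)$. To see that (a) implies (b), take $X={}^\omega Y$.

Assume (b) and let $Q\subset[0,1]$ be countable. It suffices to cover all but countably many points of $S$ by an $F_\sigma$ set disjoint from $Q$, and for this we may assume that $Q$ is dense. Let $B=\pi^{-1}[Q]$ and let $A$ be countable and dense in $X$. Take an autohomeomorphism $h$ of $X\times Y$ with $h[A\times B]=\Delta(A,B)$. Then $f=\pi_Y\circ h$ is finite-to-one on $A\times B$. For $w\in Y$, write $h^{-1}(a_0,w)=\pair{x(w),y(w)}$. This point is in $A\times B$ whenever $w\in B$.

Let $U$ and $V$ range over countable $\pi$-bases of $X$ and $Y$, and put
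\begin{align*}
F_V&=\{w\in Y:f(x(w),\cdot)\text{ is constant on }V\},\\
F^U&=\{w\in Y:f(\cdot,y(w))\text{ is constant on }U\}.
\end{align*}
These sets are closed and miss $B$. So the union $F$ of their images under $\pi$ is an $F_\sigma$ set disjoint from $Q$.

By compactness, a continuous real function on $Y$ separates $s^-$ from $s^+$ for only countably many $s\in S$. Discard those $s$ for which this happens for one of the functions $w\mapsto\pi(f(x(w),b))$ or $w\mapsto\pi(f(a,y(w)))$, where $a\in A$ and $b\in B$. We show that every remaining $s\in S$ is in $F$. Let $x^\pm=x(s^\pm)$ and $y^\pm=y(s^\pm)$. By density,
\begin{equation}\label{twins}
\pi(f(x^-,y))=\pi(f(x^+,y))\quad\text{and}\quad\pi(f(x,y^-))=\pi(f(x,y^+))
\end{equation}
for all $x\in X$ and $y\in Y$. Also $f(x^-,y^-)=s^-$ and $f(x^+,y^+)=s^+$, so $f(x^+,y^-)\in\{s^-,s^+\}$.

If $f(x^+,y^-)=s^+$, then $f(x^-,y)\leq s^-$ and $f(x^+,y)\geq s^+$ for all $y$ near $y^-$. By \eqref{twins}, $f(x^-,y)=s^-$ for these $y$, so $s^-$ is in some $F_V$. If $f(x^+,y^-)=s^-$, then $f(x,y^-)\leq s^-$ and $f(x,y^+)\geq s^+$ for all $x$ near $x^+$. By \eqref{twins}, $f(x,y^-)=s^-$ for these $x$, so $s^-$ is in some $F^U$. This proves (c).

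Finally, assume (c). The countable power of a first-countable $0$-dimensional space is homogeneous \cite{dp}. So we only need to find the neighborhoods required by Lemma \ref{null} for a set $\{z_k:k<\omega\}\subset{}^\omega Y$. Let $Q=\{\pi(z_k(i)):i,k<\omega\}$. Cover $S\setminus Q$ by an increasing sequence of closed sets $M_k\subset[0,1]\setminus Q$, and write $S\cap Q$ as an increasing union of finite sets $R_k$. For $i\leq k$, choose an open interval $I_{k,i}$ around $z_k(i)$ that misses $\pi^{-1}[M_k]$ and is not split by $L_s$ for any $s\in R_k$. Then no $L_s$ with $s\in M_k\cup R_k$ splits $I_{k,i}$. Let
$$
N(z_k)=\{z\in{}^\omega Y:z(i)\in I_{k,i}\text{ for all }i\leq k\}.
$$
Each set $\{z:z(i)\in L_s\}$, with $i<\omega$ and $s\in S$, splits $N(z_k)$ for only finitely many $k$. Every clopen subset of ${}^\omega Y$ is a Boolean combination of finitely many such sets, so it has the same property. This proves (a).
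\end{proof}

Uncountable $\lambda'$-sets exist in ZFC (see \cite{hhm}), and adding a countable dense set preserves this property. We conclude that the factors in Theorem \ref{main}(b) need not be metrizable, even if they are first-countable and their product is CDH.

\begin{coro}
There is, in ZFC, a first-countable compact space $X$ such that $X$ is not metrizable and ${}^\omega X$ is CDH.
\end{coro}

\end{document}
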